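\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bHrk}{\underline{\mathrm{Hrk}}}
\newcommand{\RBM}{\mathrm{RBM}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
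\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Exponential lower bounds for Hadamard ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$th Hadamard rank of a tensor counts the factors of rank at most $r$ needed to write it as an entry-wise product. We prove that, for every $r\geq 2$, a general tensor of order $d$ and rank $r+1$ has $r$th Hadamard rank exponential in $d$, even when limits are allowed. Hence the largest mixture model contained in a binary Restricted Boltzmann Machine of subexponential size has two components. We then consider an explicit distribution on $2n$ bits. We show that approximating it within a sufficiently small total variation distance $\varepsilon\geq 2^{-n}$ requires $2^{\Omega(\sqrt{n\log(1/\varepsilon)})}$ hidden units, with no restriction on the weights. This exponent is optimal up to a factor $\log n$. The lower bounds also hold for complex weights, and so they apply to neural quantum states without any complexity assumption. The proofs combine tropical geometry with the recently constructed planar points of the asymptotic spectrum of tensors.
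\end{abstract}

\maketitle

\section{Introduction}

A Restricted Boltzmann Machine (RBM) describes a probability tensor as an entry-wise, or \textit{Hadamard}, product of tensors of low rank, with one factor for each hidden unit. With complex weights, the same products are a standard model for quantum states \cite{CT17}. In both settings one would like to know how many hidden units a given tensor requires.

The algebraic geometry of these models goes back to \cite{CMS10} and was developed in \cite{MM15b,FOW17,MM17,OV23}. Antolini, Mont\'ufar and Oneto \cite{AMO25} defined Hadamard ranks with respect to any variety, proved that they are finite for tensors, and computed the generic value in many formats. Border Hadamard ranks were introduced in \cite{ABO26}. Dimension counts show that most tensors need exponentially many factors, but they do not apply to a prescribed tensor or to a family with few parameters. Determining the Hadamard rank of a given point is part of \cite[Question 2]{AMO25}.

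The first family to consider consists of the tensors of small rank, which in statistics are the mixtures of product distributions. An RBM with $m$ binary hidden units approximates all mixtures of $m+1$ products with disjoint supports \cite{MRA11}, but it need not contain the mixture model with the same number of parameters \cite{MM15a}. The size of the largest mixture model contained in an RBM is posed as an open problem in \cite{Mon18}.

Several lower bounds for specific tensors are known. Martens, Chattopadhyay, Pitassi and Zemel \cite{MCPZ13} proved one for a distribution defined by the inner product modulo two, assuming a bound on the weights. Gao and Duan \cite{GD17} showed that complex RBMs cannot efficiently represent certain tensor network states, assuming that the polynomial hierarchy does not collapse; see also \cite{RD26}. The closest unconditional result we know is due to Tomar \cite{Tom26}, who proves exponential lower bounds for linear combinations of threshold functions computing the inner product. Such combinations are related to the tropical limit of factors of rank two. Here we treat the factors themselves, in every rank.

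\subsection*{Main results and structure of the paper}
Section~\ref{sec:prelim} fixes the definitions and states our main external tool, Theorem~\ref{thm:planar}. It comes from the recent preprints \cite{OAI26a,OAI26b}. We do not reprove it, and we use it in the forms recorded in \cite{LZ26,LR26}, where it is applied to stabilizer rank.

In Section~\ref{sec:hierarchy}, we compare consecutive secant varieties of a Segre variety $X$ with $d$ factors. For every $r\geq2$ we find $c_r>0$ such that
\[
\sigma_{r+1}(X)\subset\sigma_r(X)^{\star m}\quad\Longrightarrow\quad m\geq \frac{2^{c_rd}}{16r},
\]
see Theorem~\ref{thm:hierarchy}. For binary tensors, $2^{d-1}$ factors always suffice \cite[Example 3.1]{AMO25}, so one additional summand raises the Hadamard rank from $1$ to $2^{\Theta(d)}$. This solves the problem on mixtures for all machines of subexponential size (Corollary~\ref{cor:mixtures}). The same method shows that a general matrix product state of bond dimension two needs exponentially many hidden units (Corollary~\ref{cor:mps}).

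In Section~\ref{sec:approx}, we turn to approximation. We consider the distribution on pairs $x,y\in\{0,1\}^n$ proportional to $2+(-1)^{x\cdot y}$. Let $m$ be the least number of hidden units with $r$ states that achieves total variation error $\varepsilon$. For fixed $r$ and $2^{-n}\leq\varepsilon\leq\varepsilon_0$, where $\varepsilon_0$ is an absolute constant, we prove
\[
\Omega\big(\sqrt{n\log(1/\varepsilon)}\big)\leq\log m\leq O\big(\sqrt{n\log(1/\varepsilon)}\,\log n\big),
\]
see Corollary~\ref{cor:tight}. To our knowledge, no superpolynomial lower bound in total variation was previously known for an explicit distribution and unrestricted weights. The lower bound also holds for the fidelity of complex RBM states, and it improves to $m\geq2^{\Omega(n)}$ for a small constant error in $\chi^2$-divergence (Corollary~\ref{cor:distances}).

Section~\ref{sec:future} lists some remaining problems.

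\section{Hadamard ranks and spectral points}\label{sec:prelim}

\begin{notation}
We write $\log$ for the binary logarithm and $\ln$ for the natural one. Absolute values and logarithms of matrices are taken entry by entry. We set $N=2^n$ and identify $\{0,1\}^n$ with $\bbF_2^n$. The \textit{Walsh--Hadamard matrix} is $H(x,y)=(-1)^{x\cdot y}$, where $x\cdot y=\sum_ix_iy_i\in\bbZ$. The \textit{density} of a matrix is the fraction of its entries that are non-zero. The norm $\|F\|$ is the root mean square of the entries of $|F|$.
\end{notation}

\subsection{Hadamard ranks and Restricted Boltzmann Machines}
Let $X$ be the Segre variety of rank-one tensors in $\bbC^{n_1+1}\otimes\cdots\otimes\bbC^{n_d+1}$, with all $n_i\geq1$, and let $\sigma_r(X)$ be its $r$th secant variety. We identify projective varieties with their affine cones, and we denote the entry-wise product by $\star$. The \textit{Hadamard power} $\sigma_r(X)^{\star m}$ is the closure of the set of products $P_1\star\cdots\star P_m$ of tensors of rank at most $r$. The Zariski and Euclidean closures agree.

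\begin{definition}[{\cite{AMO25,ABO26}}]
The \textbf{$r$th border Hadamard rank} of a tensor $T$ is
\[
\bHrk_r(T)=\min\{m\geq1 : T\in\sigma_r(X)^{\star m}\}.
\]
\end{definition}

It is a lower bound for the $r$th Hadamard rank, whose definition requires an exact product. If $\bHrk_r(T)\leq m$, then every submatrix of a flattening of $T$ is a limit of Hadamard products of $m$ matrices of rank at most $r$.

The model $\RBM^r_{d,m}$ has $d$ visible bits and $m$ hidden units with $r$ states each. It consists of the distributions on $\{0,1\}^d$ proportional to $P_1\star\cdots\star P_m$, where every $P_j$ is a sum of $r$ positive rank-one tensors. The usual RBM is the case $r=2$. The \textit{mixture model} with $k$ components is $\mathcal M_{d,k}=\RBM^k_{d,1}$.

\subsection{Planar spectral points}
A \textit{tensor on} a finite set $J$ of \textit{sites} is an element of $\bigotimes_{\sA\in J}V_\sA$, for finite-dimensional complex vector spaces $V_\sA$. We write $\ket{i}_\sA$ for the basis vectors at the site $\sA$. A \textit{restriction} of a tensor is its image under one linear map at each site. Direct sums and tensor products are formed site by site.

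A \textit{spectral point} \cite{Str88} is a non-negative function $\varphi$ on tensors on $J$ that is additive under $\oplus$, multiplicative under $\otimes$, non-increasing under restriction, and satisfies $\varphi(0)=0$ and $\varphi(1)=1$. The \textit{wire} of dimension $k$ between $\sA$ and $\sC$ is $\sum_{i=1}^k\ket i_\sA\ket i_\sC$. The \textit{unit tensor} of size $k$ on $J$ is $\sum_{i=1}^k\bigotimes_{\sA\in J}\ket i_\sA$. For $J\subset\bbR^2$, let $W(J)$ be half the perimeter of the convex hull of $J$.

\begin{definition}
A \textbf{planar system} is a choice of a spectral point $\varphi_J$ for each finite non-collinear $J\subset\bbR^2$ such that $\cost(U):=W(J)\log\varphi_J(U)$ has two properties:
\begin{itemize}
\item it does not change when sites with one-dimensional spaces are added;
\item a wire of dimension two costs the Euclidean distance between its ends.
\end{itemize}
\end{definition}

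Let $h$ denote the binary entropy function.

\begin{theorem}[OpenAI]\label{thm:planar}\leavevmode
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{OAI26a}; see \cite[Theorem A]{LZ26}.)} Planar systems exist.
\item {\rm(\cite{OAI26b}; see \cite[Corollary 2]{LR26}.)} Let $J=\{(\pm a,\pm b)\}$ with $a,b>0$ and $a^2+b^2=1$. Let $I$ be the product of two wires of dimension $2^n$ along the diagonals of $J$. Let $Z$ be a tensor of the same format with $\alpha:=\log(1+3\|Z-I\|/\|I\|)<1$. Then
\[
(1-\alpha)\big(4n-\sup\cost(Z)\big)\leq W(J)\,h(\alpha),
\]
where the supremum is over planar systems.
\end{enumerate}
\end{theorem}

Section~\ref{sec:hierarchy} uses only part (1). Since $W(J)\leq2\sqrt2$ and $\log(11/8)<1/2$, part (2) gives
\begin{equation}\label{eq:stable}
\|Z-I\|\leq\tfrac18\|I\|\quad\Longrightarrow\quad\cost(Z)\geq4n-6\ \text{ for some planar system.}
\end{equation}

\begin{remark}\label{rmk:rules}
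We use the following standard consequences of the axioms; see \cite{Str88,LZ26}. Costs add under $\otimes$. A wire of dimension $k$ and length $\ell$ costs $\ell\log k$, and the unit tensor of size $k$ on $J$ costs $W(J)\log k$. A sum is a restriction of a direct sum, so $\varphi_J$ is subadditive and
\begin{equation}\label{eq:sum}
\cost(U+U')\leq\max\{\cost U,\cost U'\}+W(J).
\end{equation}
Finally, cost does not increase under \textit{degeneration}, that is, under a limit as $t\to0$ of restrictions by maps whose entries are Laurent polynomials in $t$.
\end{remark}

To an $N\times N$ matrix $F$ we associate the tensor on four sites
\[
\calD(F)=\sum_{x,y}F(x,y)\,\ket x\ket x\ket y\ket y .
\]
It represents the diagonal operator $\ket{x,y}\mapsto F(x,y)\ket{x,y}$ on $\bbC^N\otimes\bbC^N$. We always place it on a trapezoid, with $x$ at the two upper vertices, $y$ at the two lower vertices, and the inputs of the operator on the left. If the outputs of one such tensor are at the same sites as the inputs of another, then the composition of the operators is a restriction of the product of the tensors.

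Conjugating $\calD(H)$ by the unitary matrix $H/\sqrt N$ on the second factor, or on the first, gives the operators
\begin{equation}\label{eq:cnot}
\ket{x,y}\mapsto\ket{x,x+y}\qquad\text{and}\qquad\ket{x,y}\mapsto\ket{x+y,y},
\end{equation}
respectively. Both are therefore restrictions of $\calD(H)$.

\begin{lemma}\label{lem:sparse}
Let $S$ have density at most $\eta$. If $\calD(S)$ is placed on a trapezoid $J$ whose lower side has length $\ell$, then $\cost\calD(S)\leq W(J)n+\ell(n+\log\eta)$.
\end{lemma}
\begin{proof}
Let row $x$ of $S$ have $s_x$ non-zero entries, and put $t=\ell/W(J)\leq1$. That row contributes a wire of dimension $s_x$ along the lower side. By subadditivity and concavity, $\varphi_J(\calD(S))\leq\sum_xs_x^t\leq N(\eta N)^t$.
\end{proof}

\section{On the Hadamard rank of tensors of rank $r+1$}\label{sec:hierarchy}

For $r\geq2$, define $\delta_r\in(0,1/2)$ by $h(\delta_r)=1/(2r^2)$, and put $c_r=\delta_r^4/(7680r^2)$.

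\begin{theorem}\label{thm:hierarchy}
Let $X$ be a Segre variety with $d$ factors, and let $r\geq2$. A general $T\in\sigma_{r+1}(X)$ satisfies
\[
\bHrk_r(T)\geq\frac{2^{c_rd}}{16r}.
\]
\end{theorem}

The proof uses the following notion, which in computer science is a linear data structure with query time $s$ and space $D$.

\begin{definition}
A family of complex vectors is \textbf{$(s,D)$-sparse} if there is a set of at most $D$ vectors such that every member of the family is a linear combination of at most $s$ of them.
\end{definition}

Linear maps preserve this property. The proof of Theorem~\ref{thm:hierarchy} has three steps:
\begin{enumerate}
\item we show that taking valuations turns the rows of a short Hadamard product into a sparse family;
\item we show that the vectors of values of the low-weight characters of $\bbF_2^n$ are not sparse;
\item we construct a tensor of rank $r+1$ whose valuations determine these vectors linearly.
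\end{enumerate}

\subsection{Valuations of Hadamard products}
Fix an extension $\val\colon\bbC^\times\to\bbR$ of the $2$-adic valuation, with $\val(2)=1$.

\begin{lemma}\label{lem:troplinear}
Let $w_1,\dots,w_K\in\bbC^r$, with $K>r\geq2$, be vectors any $r$ of which are independent. The vectors $(\val\langle u,w_y\rangle)_{y=1}^K$, for $u\in\bbC^r$ with all $\langle u,w_y\rangle\neq0$, form a $(2r,2rK^{r-1})$-sparse family.
\end{lemma}
\begin{proof}
We use the standard description of tropical linear spaces \cite{Spe08}, \cite[Section 4.4]{MS15}. For $\omega\in\bbR^K$, the $r$-subsets $B$ that minimize
\[
\val\det(w_b)_{b\in B}-\sum_{b\in B}\omega_b
\]
are the bases of a matroid $M_\omega$. Our vectors lie in $L=\{\omega: M_\omega\text{ has no loops}\}$. Modulo the all-ones vector $\mathbf 1$, the set $L$ is a complex of pointed polyhedra of dimension at most $r-1$. Its vertices are the points $\omega$ for which $M_\omega$ is connected.

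By \cite{Spe08}, there are at most $\binom{K-2}{r-1}$ vertices. We recall a short argument. If $M_\omega$ is connected, then by Tutte's lemma the deletion or the contraction of the element $K$ is connected. Hence $(\omega_1,\dots,\omega_{K-1})$ is a vertex for the deleted or the contracted configuration. It determines $\omega_K$, because $K$ is neither a loop nor a coloop. The bound follows by induction, since there is one vertex in rank $1$ and one in corank $1$.

Suppose that $L$ contains a ray with direction $z$. Far along the ray, all bases of $M_\omega$ maximize $\sum_{b\in B}z_b$. Since there are no loops, every coordinate of $z$ is at least the $r$th largest one. Thus $z$ is constant outside a set of $r-1$ coordinates.

By Carath\'eodory's theorem, each point of $L$ is therefore a linear combination of at most $r$ vertices, at most $r-1$ coordinate vectors, and $\mathbf 1$. Altogether we use at most $\binom{K-2}{r-1}+K+1\leq2rK^{r-1}$ vectors.
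\end{proof}

\begin{proposition}\label{prop:valuations}
Let $T$ be a matrix with $K>r$ columns and no zero entries. If $T$ is a limit of Hadamard products of $m$ matrices of rank at most $r$, then the rows of $\val(T)$ are $(2rm,2rmK^{r-1})$-sparse.
\end{proposition}
\begin{proof}
The closure $V$ of the set of these products is irreducible. Consider the products in which each factor has no zero entries and has the form $(\langle u_x,w_y\rangle)_{x,y}$, with the $w_y$ as in Lemma~\ref{lem:troplinear}. They form a dense constructible subset of $V$, so they contain a non-empty Zariski open subset of $V$.

By the Fundamental Theorem of tropical geometry \cite[Theorem 3.2.3]{MS15}, the points of $V$ with the same valuations as $T$ are Zariski dense in $V$. Hence $\val(T)=\val(P_1)+\dots+\val(P_m)$ for one of the products above. Now apply Lemma~\ref{lem:troplinear} to each $P_j$.
\end{proof}

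\subsection{Characters of low weight}
For $0<\delta<1$ and $x\in\bbF_2^n$, let $v_x=((-1)^{x\cdot\xi})_\xi$, where $\xi\in\bbF_2^n$ runs over the vectors with at most $\delta n$ non-zero coordinates.

\begin{proposition}\label{prop:characters}
Let $0<\varepsilon<1$. If the family $(v_x)_x$ is $(s,sN^{1-\varepsilon})$-sparse, then
\[
\log s\geq\frac{\varepsilon^2\delta^4}{768}\,n-2.
\]
\end{proposition}

We need a preliminary lemma. Its proof adapts to four sites the Fourier and degeneration argument behind the inequalities for sums of tensors with a shared factor in \cite{OAI26c,Li26}.

\begin{lemma}\label{lem:crossing}
Let $\sA,\sA',\sC,\sC'$ be the vertices of a rectangle, and let
\[
U=\sum_{x,y\in\bbF_2^n}\ket x_\sA\ket y_\sC\ket y_{\sA'}\ket{x+y}_{\sC'}.
\]
In every planar system, $\cost U\geq(|\sA\sC'|+|\sC\sA'|)\,n-2W(\Delta)$, where $\Delta=\{\sC,\sA',\sC'\}$.
\end{lemma}
\begin{proof}
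By the discrete Fourier transform, the unit tensor of size $4N$ on $\Delta$ is isomorphic to the sum of $\ket i_\sC\ket j_{\sA'}\ket l_{\sC'}$ over $i+j+l\equiv0\pmod{4N}$. Take its tensor product with $U$.

Fix a bijection $y\mapsto\bar y$ from $\bbF_2^n$ to $\{0,\dots,N-1\}$. At the three sites of $\Delta$, keep only the indices
\[
i\equiv u,\qquad j\equiv-u'-2\bar y,\qquad l\equiv2g,\qquad\text{with } u,u',g\in\{0,\dots,N-1\},
\]
and relabel them by $u,u',g$. This is a restriction, because $y$ is an index at $\sA'$. Since $|u-u'-2\bar y+2g|<4N$, we obtain
\[
\sum_{u-u'=2(\bar y-g)}\ket x_\sA\ket{y,u}_\sC\ket{y,u'}_{\sA'}\ket{x+y,g}_{\sC'}.
\]
Scale the basis vectors at $\sC,\sA',\sC'$ by $t^{\bar yu-\bar y^2}$, $t^{-\bar yu'}$ and $t^{g^2}$, respectively. Each term is multiplied by $t^{(\bar y-g)^2}$. As $t\to0$, exactly the terms with $g=\bar y$ and $u=u'$ survive.

In the limit, $y$ is an index at $\sC'$, so we may replace $x+y$ by $x$ there. The result is the product of the unit tensor of size $N$ on $\Delta$ with wires of dimension $N$ along $\sA\sC'$ and $\sC\sA'$. Hence
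\[
\cost U+W(\Delta)(n+2)\geq W(\Delta)n+(|\sA\sC'|+|\sC\sA'|)\,n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:characters}]
Fix a planar system. Put $b=\delta^2/8$, $\theta=\varepsilon/2$ and $\rho=\sqrt{1+b^2}$, and consider the sites
\[
\sA=(-1,b),\quad \sO_1=(0,\theta b),\quad \sA'=(1,b),\qquad \sC=(-1,-b),\quad \sO_2=(0,-\theta b),\quad \sC'=(1,-b).
\]
We bound the cost of $\calD(H)$ from below and from above.

\textit{Lower bound.} The composition of the two operators in \eqref{eq:cnot} is $\ket{x,y}\mapsto\ket{y,x+y}$, which is the tensor $U$ of Lemma~\ref{lem:crossing}. Thus $U$ is a restriction of the product of two copies of $\calD(H)$, placed on $\{\sA,\sO_1,\sC,\sO_2\}$ and $\{\sO_1,\sA',\sO_2,\sC'\}$. The lemma gives $\cost U\geq4\rho n-6$. So on one of the two trapezoids,
\begin{equation}\label{eq:Hlower}
\cost\calD(H)\geq2\rho n-3.
\end{equation}
The estimates below depend only on distances, so we may assume that it is the left one, which we call $J$. Put
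\[
\ell=|\sA\sO_1|=\sqrt{1+(b-\theta b)^2},\qquad \ell'=|\sA\sO_2|=\sqrt{1+(b+\theta b)^2}.
\]
Then $1\leq\ell\leq\rho$, $\ell+\ell'\leq3$ and $W(J)\leq\ell+2b\leq2$. The function $\sqrt{1+z^2}$ has second derivative at most $1$, and $\ell'^2-\ell^2=4\theta b^2$. Therefore
\begin{equation}\label{eq:lengths}
\ell+\ell'\leq2\rho+\theta^2b^2,\qquad\ell'-\ell\geq\theta b^2.
\end{equation}

\textit{Upper bound.} We split $H$ by polynomial interpolation, following Alman and Williams \cite{AW17}. Choose a polynomial $f$ of degree at most $\delta n$ with $f(j)=(-1)^j$ for all integers $j$ such that $|j-n/4|\leq\delta n/2$. Put $G(x,y)=f(x\cdot y)$ and $S=H-G$. By Hoeffding's inequality, $S$ has density at most $2^{1-\delta^2n/2}$. Lemma~\ref{lem:sparse} gives
\begin{equation}\label{eq:Supper}
\cost\calD(S)\leq(2\ell+2b)n+2-\delta^2n/2\leq2\rho n-2bn+2.
\end{equation}

The function $G$ has degree at most $\delta n$ in each of $x$ and $y$. Hence $G(x,y)=\beta(v_x,v_y)$ for a bilinear form $\beta$. Let $\sM$ be the intersection of the segments $\sA\sO_2$ and $\sC\sO_1$. Applying $\beta$ at $\sM$ shows that $\calD(G)$ is a restriction of the product of
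\[
\sum_x\ket x_\sA\ket x_{\sO_1}(v_x)_\sM\qquad\text{and}\qquad\sum_y\ket y_\sC\ket y_{\sO_2}(v_y)_\sM .
\]
Both triangles have half-perimeter $w=(\ell+\ell')/2$. Put $t=\ell/w<1$.

Suppose that the $j$th vector of the sparse representation is used by $a_j$ of the vectors $v_x$, so that $\sum_ja_j\leq sN$. Grouping terms by $j$ writes each of the two tensors as a sum of at most $sN^{1-\varepsilon}$ wires, of length $\ell$ and dimensions $a_j$. By concavity, the spectral point of its triangle takes on it a value at most
\[
\sum_ja_j^t\leq(sN^{1-\varepsilon})^{1-t}(sN)^t=sN^{1-\varepsilon(1-t)}.
\]
Using \eqref{eq:lengths} and $\theta=\varepsilon/2$, we get
\begin{equation}\label{eq:Gupper}
\cost\calD(G)\leq(\ell+\ell')(n+\log s)-\varepsilon(\ell'-\ell)n\leq2\rho n-\tfrac14\varepsilon^2b^2n+3\log s.
\end{equation}

\textit{Conclusion.} By \eqref{eq:sum} and \eqref{eq:Hlower}, one of $\calD(S)$ and $\calD(G)$ costs at least $2\rho n-5$. In the first case, \eqref{eq:Supper} gives $2bn\leq7$, and the claimed lower bound on $\log s$ is negative. In the second case, \eqref{eq:Gupper} gives $\log s\geq\varepsilon^2b^2n/12-2$, which is the claim.
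\end{proof}

\subsection{An explicit tensor of rank $r+1$}
Let $q=2^k$ with $k\geq2$, and let $\zeta\in\bbC$ be a primitive $(q-1)$th root of unity. The prime $2$ is unramified in $\bbZ[\zeta]$, so $\val$ takes integer values on the non-zero elements of this ring. Its residue field is $\bbF_q$, and the residue of $\zeta$ generates $\bbF_q^\times$.

For a block of bits $z=(z_0,\dots,z_k)$, put
\[
\mu(z)=\zeta^{z_1+2z_2+\dots+2^{k-1}z_k},\qquad e(z)=z_0\,\mu(z).
\]
The residues of the values of $e$ cover $\bbF_q$. On $2r+1$ such blocks, define the binary tensor
\begin{equation}\label{eq:tensor}
T(x^1,\dots,x^r,y^1,\dots,y^r,z)=\sum_{i=1}^re(x^i)e(y^i)+(z_0+\sqrt2)\,\mu(z).
\end{equation}
Each summand is a product of functions of single bits, so $T$ has rank at most $r+1$.

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
The variety $\sigma_{r+1}(X)$ is irreducible and Hadamard powers are closed. So it is enough to find one tensor in $\sigma_{r+1}(X)$ that satisfies the bound. We may assume $c_rd>4$, since the bound is trivial otherwise. Then $k=\lfloor d/(2r+1)\rfloor-1$ exceeds $r$. The tensor \eqref{eq:tensor} is a subtensor of a tensor of the required format and rank, so it suffices to bound $m=\bHrk_r(T)$.

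Put $n=rk$, and identify $\bbF_q^r$ with $\bbF_2^n$ by an $\bbF_2$-linear isomorphism. Each character of this group has the form $x\mapsto(-1)^{\Tr\langle x,\xi\rangle}$ for a unique $\xi\in\bbF_q^r$. Let $\Xi\subset\bbF_q^r$ correspond to the characters of weight at most $\delta_rn$. Then $|\Xi|\leq2^{h(\delta_r)n}=N^{1/(2r^2)}$.

Flatten $T$ so that the blocks $x^i$ index the rows. For each element of $\bbF_q$, choose one block on which $e$ has that residue. This selects a submatrix $T'$ with rows $x\in\bbF_q^r$ and columns $(\xi,c)\in\Xi\times\bbF_q$. Each entry of $T'$ is the sum of an element of $\bbZ[\zeta]$ with residue $\langle x,\xi\rangle+c$ and an element of valuation $1/2$. Thus it is non-zero, and
\[
\val T'(x;\xi,c)=\begin{cases}1/2&\text{if }\langle x,\xi\rangle=c,\\0&\text{otherwise.}\end{cases}
\]
Consequently,
\[
2\sum_{c\in\bbF_q}(-1)^{\Tr c}\val T'(x;\xi,c)=(-1)^{\Tr\langle x,\xi\rangle}.
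\]
In other words, a fixed linear map sends row $x$ of $\val(T')$ to $v_x$.

The number of columns is $K=q|\Xi|>r$, and
\[
K^{r-1}\leq N^{(r-1)(1/r+1/(2r^2))}\leq N^{1-1/(2r)}.
\]
By Proposition~\ref{prop:valuations}, the family $(v_x)_x$ is $(s,sN^{1-1/(2r)})$-sparse with $s=2rm$. Since $n\geq2d/5-2r$, Proposition~\ref{prop:characters} gives
\[
\log(2rm)\geq\frac{\delta_r^4}{3072r^2}\,n-2\geq c_rd-3.\qedhere
\]
\end{proof}

\subsection{Mixture models and matrix product states}

\begin{corollary}\label{cor:mixtures}
Let $1\leq m<2^{c_rd}/(16r)$. The closure of $\RBM^r_{d,m}$ contains $\mathcal M_{d,k}$ if and only if $k\leq r$. For $k>r$, almost every choice of the parameters of $\mathcal M_{d,k}$ gives a distribution outside this closure.
\end{corollary}
\begin{proof}
For $k\leq r$, one hidden unit suffices. For $k>r$, the model $\mathcal M_{d,k}$ is Zariski dense in the projective variety $\sigma_k(X)\supset\sigma_{r+1}(X)$. By Theorem~\ref{thm:hierarchy}, some equation of $\sigma_r(X)^{\star m}$ is a non-zero polynomial in the parameters of the mixture.
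\end{proof}

A \textit{matrix product state} of bond dimension $D$ is a tensor $(z_1,\dots,z_d)\mapsto\alpha^\top M_1(z_1)\cdots M_d(z_d)\beta$, where the $M_i(z_i)$ are complex $D\times D$ matrices. These states form an irreducible family. For $D=1$ they have rank one, and the next result shows that already $D=2$ is hard for RBMs.

\begin{corollary}\label{cor:mps}
A general matrix product state $T$ of bond dimension two on $d$ bits has $\bHrk_2(T)=2^{\Omega(d)}$.
\end{corollary}
\begin{proof}
Again one example suffices. For $z\in\{0,1\}^k$ put $\tau(z)=\sum_jz_j\zeta^{j-1}$. The residues of these numbers cover $\bbF_q$. The tensor
\[
e(x^1)e(y)+\tau(x^2)+\tau(z)+\sqrt2
\]
on $4k+2$ bits is computed by applying one affine map of $\bbC$ for each bit. Hence it has bond dimension two. We pad it with at most three dummy bits.

Repeat the proof of Theorem~\ref{thm:hierarchy} with $r=2$. The valuations now detect the equation $x_1\xi+x_2=c$. A character indexed by $(\xi_1,\xi_2)\in\Xi$ with $\xi_2\neq0$ is a function of $x_1\xi_1/\xi_2+x_2$, so it is recovered linearly from the $q$ columns with $\xi=\xi_1/\xi_2$. The other coordinates of $v_x$ depend only on $x_1$, and they are supplied by one of $q$ additional vectors. Thus $(v_x)_x$ is $(s,sN^{3/4})$-sparse with $s=4m+1$, and Proposition~\ref{prop:characters} applies.
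\end{proof}

\section{On approximation by Hadamard products}\label{sec:approx}

Let $T_n(x,y)=2+(-1)^{x\cdot y}$, and let $p_n$ be the probability distribution proportional to $T_n$. In the ordering $x_1,y_1,\dots,x_n,y_n$, this tensor is a matrix product state of bond dimension three. The next theorem constrains only one flattening of each factor, and it allows arbitrary errors on a fraction of the entries.

\begin{theorem}\label{thm:approx}
Let $r\geq2$ and $361\leq\lambda\leq2^{-20}n/r^2$. Let $P$ be a Hadamard product of $m$ complex $N\times N$ matrices of rank at most $r$. Suppose that $P$ has no zeros outside a set $\Omega$ of at most $2^{-\lambda}N^2$ positions, and that
\[
\frac1{N^2}\sum_{(x,y)\notin\Omega}\big(\ln|P(x,y)|-\ln T_n(x,y)\big)^2\leq\frac1{50^2}.
\]
Then
\begin{equation}\label{eq:mainbound}
\log(9rm)\geq\frac{\sqrt{n\lambda}}{2^{10}\,r}.
\end{equation}
\end{theorem}

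We first show that $\ln|P|$ is the sum of a matrix of low rank, a matrix of low density and a small matrix. We then show that $H$ has no such decomposition.

\subsection{Logarithms of low-rank matrices}
The following is an Archimedean counterpart of Lemma~\ref{lem:troplinear}. Its bounds do not depend on the sizes of the entries, and this is what allows unbounded weights.

\begin{lemma}\label{lem:logs}
Let $P$ be a complex matrix of rank at most $r$ with no zero entries, where $r\geq2$. Let $k\geq8r$ be an integer. Then $\ln|P|=G+S+E$, where $G$ has rank at most $(r+1)k^{12r}$, $S$ has density at most $1/k$, and all entries of $|E|$ are at most $1/k$.
\end{lemma}
\begin{proof}
Let $\calX$ and $\calY$ be the sets of rows and columns. Write $P(x,y)=\langle u_x,w_y\rangle$ with vectors in $\bbC^{r'}$, where $r'\leq r$ is the rank. Call $B\subset\calY$ a \textit{basis} if $(w_b)_{b\in B}$ is a basis of $\bbC^{r'}$. In that case write $w_y=\sum_{b\in B}c_{yb}w_b$, so that
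\[
P(x,y)=\sum_{b\in B}a_b(x,y),\qquad a_b(x,y)=c_{yb}P(x,b).
\]

\textit{Step 1: bases with little cancellation.} Put $\vol_x(B)=|\det(w_b)_{b\in B}|/\prod_{b\in B}|P(x,b)|$. Form a sample consisting of a fixed basis and $k^2$ independent uniformly random columns. For each $x$, let $B(x)$ maximize $\vol_x$ among the bases in the sample. Call $(x,y)$ \textit{bad} if, with respect to $B(x)$, some $|a_b(x,y)|$ exceeds $|P(x,y)|$.

By Cramer's rule, replacing $b$ by $y$ multiplies $\vol_x$ by $|a_b(x,y)|/|P(x,y)|$. So if $(x,y)$ is bad, adding $y$ to the sample increases the maximum. We now use the symmetry argument of the sampling lemma \cite{GW01}. Among $k^2+1$ random columns, at most $r$ are such that deleting that column lowers the maximum. Thus a uniformly random $y$ is bad for $x$ with probability at most $r/k^2$. Fix a sample for which the fraction of bad pairs is at most $r/k^2$.

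\textit{Step 2: a partition of the rows.} For a basis $B$ in the sample and distinct $b,b'\in B$, put
\[
g_{bb'}(s,y)=\min\{2,\exp(s)\,|c_{yb}/c_{yb'}|\},
\]
with value $2$ if $c_{yb'}=0$. This is non-decreasing in $s\in\bbR$. Let $\bar g_{bb'}(s)$ be its mean over $y\in\calY$. The level sets of $\lfloor k^5\bar g_{bb'}\rfloor$ divide $\bbR$ into at most $2k^5+1$ intervals. Also divide the unit circle into $k^3$ equal arcs. We classify the rows $x$ by three pieces of data:
\begin{itemize}
\item the basis $B(x)$;
\item the interval containing $s_{bb'}(x):=\ln|P(x,b)|-\ln|P(x,b')|$, for all distinct $b,b'\in B(x)$;
\item the arc containing the argument of $P(x,b)$, for all $b\in B(x)$.
\end{itemize}
For a fixed basis, the second item is determined by the signs of at most $2r^2k^5$ affine functions of the point $(\ln|P(x,b)|)_b\in\bbR^{r'}$. Any $j$ affine functions on $\bbR^{r'}$ have at most $(2j+1)^r$ sign patterns. Hence the number of classes $\calX_i$ is at most
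\[
(2k^2)^r\,(5r^2k^5)^r\,k^{3r}\leq k^{12r}.
\]

In each class, choose a row $x_i$ that lies in the fewest bad pairs. Let $\calY_i$ consist of the columns $y$ such that $(x_i,y)$ is not bad and each function $x\mapsto g_{bb'}(s_{bb'}(x),y)$ varies by at most $k^{-2}$ on $\calX_i$. By monotonicity, this variation has mean at most $k^{-5}$ over $y$. By Markov's inequality, each pair $b,b'$ excludes a fraction at most $k^{-3}$ of the columns. Therefore the rectangles $\calX_i\times\calY_i$ cover all but a fraction $r/k^2+r^2/k^3\leq1/k$ of the positions.

\textit{Step 3: approximation on a rectangle.} Let $y\in\calY_i$, and choose $b^*=b^*(y)\in B(x_i)$ maximizing $|a_b(x_i,y)|$. For $x\in\calX_i$, put $\gamma_b(x)=a_b(x,y)/a_{b^*}(x,y)$. For $b\neq b^*$ we have
\[
|\gamma_b(x_i)|\leq1\qquad\text{and}\qquad g_{bb^*}(s_{bb^*}(x),y)=\min\{2,|\gamma_b(x)|\}.
\]
So the moduli of $\gamma_b(x)$ and $\gamma_b(x_i)$ differ by at most $k^{-2}$. If these numbers are non-zero, their arguments differ by at most $4\pi k^{-3}$. As $k\geq16$, it follows that $|\gamma_b(x)-\gamma_b(x_i)|\leq2k^{-2}$.

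Since $(x_i,y)$ is not bad, $|\sum_b\gamma_b(x_i)|\geq1$. Hence the ratio $\sum_b\gamma_b(x)/\sum_b\gamma_b(x_i)$ is within $2r/k^2\leq1/(4k)$ of $1$. Taking logarithms gives
\[
\left|\,\ln|P(x,y)|-\ln|P(x_i,y)|-\ln\frac{|P(x,b^*(y))|}{|P(x_i,b^*(y))|}\,\right|\leq\frac1k .
\]
Because $b^*(y)$ takes at most $r$ values, the two subtracted terms add up to a matrix of rank at most $r+1$ on $\calX_i\times\calY_i$. Let $G$ be the sum of these matrices, each extended by zero. Let $S$ be the part of $\ln|P|$ outside the rectangles.
\end{proof}

\subsection{A robust rigidity bound}
For $E=0$, the next statement concerns matrix rigidity in the sense of Valiant; see \cite{AW17} for upper bounds. We need to allow a dense error $E$ as well. The idea of reducing to two crossing wires and applying Theorem~\ref{thm:planar}(2) is taken from \cite{LR26}.

\begin{proposition}\label{prop:rigid}
Let $360\leq\lambda\leq n$ and $R\geq1$. Suppose that $H=G+S+E$, where $G$ has rank at most $R$, $S$ has density at most $2^{-\lambda}$, and $\|E\|\leq1/25$. Then $\log R\geq\sqrt{n\lambda}/40$.
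\end{proposition}
\begin{proof}
\textit{Step 1: an approximate swap.} Put $F=G+S$. For $s,u\in\bbF_2^n$, define
\[
F^{s,u}(x,y)=(-1)^{s\cdot y+x\cdot u+s\cdot u}F(x+s,y+u).
\]
This operation fixes $H$, and it preserves rank and density. Let $F_1,F_2,F_3$ be obtained from $F$ with three independent uniformly random pairs $(s,u)$. As operators on $\bbC^N\otimes\bbC^N$,
\begin{equation}\label{eq:moments}
\mathbb E\,\calD(F_i)^*\calD(F_i)=\|F\|^2\,\mathrm{Id},\qquad\mathbb E\,\calD(F_i-H)^*\calD(F_i-H)=\|E\|^2\,\mathrm{Id}.
\end{equation}
With $Q=H/\sqrt N$, put
\[
Z=(\mathrm{Id}\otimes Q)\,\calD(F_3)\,(Q\otimes Q)\,\calD(F_2)\,(Q\otimes Q)\,\calD(F_1)\,(\mathrm{Id}\otimes Q).
\]
If every $F_i$ is replaced by $H$, then by \eqref{eq:cnot} this product becomes the swap $I\colon\ket{x,y}\mapsto\ket{y,x}$. Make the three replacements one at a time. Independence and \eqref{eq:moments} give
\[
\big(\mathbb E\|Z-I\|^2\big)^{1/2}\leq\|E\|\,(1+\|F\|+\|F\|^2)\,\|I\|\leq\big((26/25)^3-1\big)\|I\|<\tfrac18\|I\|.
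\]
Fix an outcome with $\|Z-I\|\leq\|I\|/8$.

Define $a,b>0$ by $b^2=\lambda/(40n)$ and $a^2+b^2=1$. Then $a>0.98$. Place $Z$ on the rectangle $\{(\pm a,\pm b)\}$, with the inputs on the left and the first factor on top. In this placement $I$ consists of the two diagonal wires. By \eqref{eq:stable}, some planar system satisfies
\begin{equation}\label{eq:Zlower}
\cost Z\geq4n-6\geq4an+2b^2n-6.
\end{equation}

\textit{Step 2: an upper bound.} Divide the top side of the rectangle into three segments of length $2a/3$. Centered below each of them, mark a segment of length $a/3$ on the bottom side. This gives three trapezoids, each with half-perimeter
\[
W=\frac a2+\sqrt{\frac{a^2}{36}+4b^2}\leq\frac{2a}3+13b^2<1.
\]
Place $\calD(F_i)$ on the $i$th trapezoid, and write $F_i=G_i+S_i$ according to $F=G+S$. By Lemma~\ref{lem:sparse} and the choice of $b$,
\[
\cost\calD(S_i)\leq Wn+\frac a3(n-\lambda)\leq an+\Big(\frac{13}{40}-\frac a3\Big)\lambda\leq an.
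\]

Next write $G_i(x,y)=\sum_{j\leq R}f_j(x)f'_j(y)$. Join the midpoint of each base of the trapezoid to the two ends of that base by wires of dimension $N$. Join the two midpoints by a wire of dimension $\lfloor R\rfloor$. At the upper midpoint apply the functional that sends $\ket{x,x',j}$ to $f_j(x)$ if $x=x'$ and to $0$ otherwise. At the lower midpoint apply the same functional with $f'_j$. The result is $\calD(G_i)$, so
\[
\cost\calD(G_i)\leq an+2b\log R.
\]
By \eqref{eq:sum}, $\cost\calD(F_i)\leq an+2b\log R+1$.

The unmarked parts of the bottom side have total length $a$. Place wires of dimension $N$ along them. Then $Z$ is a restriction of the product of these wires and the three tensors $\calD(F_i)$. Hence
\[
\cost Z\leq4an+6b\log R+3.
\]
Comparing with \eqref{eq:Zlower} and using $b^2n=\lambda/40\geq9$, we obtain $6b\log R\geq2b^2n-9\geq b^2n$. Therefore $\log R\geq bn/6\geq\sqrt{n\lambda}/40$.
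\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Perturb the factors of $P$, keeping their ranks at most $r$, so that they have no zero entries. If the perturbation is small enough, the hypothesis still holds with $49$ in place of $50$. Apply Lemma~\ref{lem:logs} to each factor with $k=\lceil8rm2^\lambda\rceil$, and substitute the decompositions into
\[
H=\frac2{\ln3}\Big(\ln|P|+\big(\ln T_n-\ln|P|\big)\Big)-1.
\]
Split $\ln T_n-\ln|P|$ into its parts on and off $\Omega$. We obtain $H=G+S+E$, where
\begin{itemize}
\item $G$ has rank at most $m(r+1)k^{12r}+1\leq k^{12r+1}$;
\item $S$ has density at most $2^{-\lambda}+m/k\leq2^{-(\lambda-1)}$;
\item $\|E\|\leq\frac2{\ln3}\big(\frac1{49}+\frac mk\big)\leq\frac1{25}$.
\end{itemize}
Proposition~\ref{prop:rigid}, applied with $\lambda-1$, gives
\[
\log(9rm)+\lambda\geq\log k\geq\frac{\sqrt{n(\lambda-1)}}{40(12r+1)}\geq\frac{\sqrt{n\lambda}}{2^9\,r}.
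\]
The upper bound on $\lambda$ is equivalent to $\lambda\leq\sqrt{n\lambda}/(2^{10}r)$, and \eqref{eq:mainbound} follows.
\end{proof}

\subsection{Approximation errors of Restricted Boltzmann Machines}

\begin{corollary}\label{cor:distances}
Let $r,n,\lambda$ be as in Theorem~\ref{thm:approx}. Let $P\neq0$ be a Hadamard product of $m$ complex $N\times N$ matrices of rank at most $r$, and let $p'$ be the distribution proportional to $|P|$. Then \eqref{eq:mainbound} holds under each of the following conditions:
\begin{enumerate}
\item the total variation distance $\frac12\sum|p_n-p'|$ is at most $2^{-\lambda-8}$;
\item the fidelity $|\sum PT_n|^2/(\sum|P|^2\sum T_n^2)$ is at least $1-2^{-\lambda-15}$;
\item the divergence $\chi^2=\sum(p_n-p')^2/p'$ is at most $10^{-4}$.
\end{enumerate}
In particular, for $n\geq2^{29}r^2$,
\[
\bHrk_r(T_n)\geq\frac1{9r}\,2^{n/(2^{20}r^2)},
\]
and the same lower bound holds for $m$ under condition {\rm(3)}.
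\end{corollary}
\begin{proof}
We have $T_n\geq1$. The mean of $T_n$ is at most $5/2$, and the mean of $T_n^2$ is at most $7$.

For (1), scale $P$ so that $\sum|P|=\sum T_n$. For (2), scale $P$ so that it is the orthogonal projection of $T_n$ onto $\bbC P$. In both cases, let $\Omega$ be the set where $P=0$ or $|\ln(|P|/T_n)|>1/50$. On $\Omega$ we have $\big||P|-T_n\big|\geq1/51$. By Markov's inequality, the fraction of positions in $\Omega$ is at most $5\cdot51\cdot2^{-\lambda-8}$ in case (1), and at most $7\cdot51^2\cdot2^{-\lambda-15}$ in case (2). Both numbers are less than $2^{-\lambda}$.

For (3), scale $P$ as in (1) and take $\Omega=\emptyset$. The inequality $(\ln z)^2\leq(z-1)^2/z$ gives
\[
\|\ln(p'/p_n)\|^2\leq\tfrac52\sum p_n\big(\ln(p'/p_n)\big)^2\leq\tfrac52\chi^2\leq50^{-2}.
\]
Condition (3) does not involve $\lambda$, so we may take $\lambda=2^{-20}n/r^2$. It holds for every $P$ close enough to $T_n$, which gives the bound on $\bHrk_r(T_n)$.
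\end{proof}

Let $m_r(n,\varepsilon)$ be the least $m$ such that some distribution in $\RBM^r_{2n,m}$ is within total variation distance $\varepsilon$ of $p_n$.

\begin{corollary}\label{cor:tight}
There is an absolute constant $C$ such that, for $r\geq2$, $n\geq2^{29}r^2$ and $2^{-n}\leq\varepsilon\leq2^{-369}$,
\[
\frac{\sqrt{n\log(1/\varepsilon)}}{2^{20}r^2}-\log(9r)\ \leq\ \log m_r(n,\varepsilon)\ \leq\ C\sqrt{n\log(1/\varepsilon)}\,\log n .
\]
\end{corollary}
\begin{proof}
For the lower bound, apply Corollary~\ref{cor:distances}(1) with
\[
\lambda=\min\{\log(1/\varepsilon)-8,\ 2^{-20}n/r^2\}\geq2^{-20}r^{-2}\log(1/\varepsilon).
\]

For the upper bound, put $w=\sqrt{n\ln(6/\varepsilon)/2}$ and $\Lambda=\{j\in\bbZ:|j-n/4|\leq w\}$. By Hoeffding's inequality, the event $x\cdot y\notin\Lambda$ has probability at most $\varepsilon/3$ under the uniform distribution, and so at most $\varepsilon/2$ under $p_n$. Let $f$ be the polynomial of degree less than $|\Lambda|$ that interpolates $\ln(2+(-1)^j)$ on $\Lambda$, and let $g(z)=\prod_{j\in\Lambda}(z-j)^2$.

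As $s\to\infty$, the distribution proportional to $\exp(f(x\cdot y)-sg(x\cdot y))$ tends to $p_n$ conditioned on $x\cdot y\in\Lambda$. The limit is within $\varepsilon/2$ of $p_n$. The exponent is a polynomial of degree at most $8w+4$ in the $2n$ bits. By \cite{You96}, see also \cite{MR17}, a distribution whose logarithm has degree at most $D$ lies in the closure of the binary RBM with one hidden unit for each set of between $2$ and $D$ bits. Hence $m_r(n,\varepsilon)\leq(2n+1)^{8w+4}$.
\end{proof}

\section{Future works}\label{sec:future}

\subsection{The exponent}
We have not optimized any constant, and those above are very small. A parameter count shows that the generic $r$th Hadamard rank of binary tensors is $2^{d-O(\log d)}$ for fixed $r$. Theorem~\ref{thm:hierarchy} leaves open whether tensors of rank $r+1$ come close to this value.

\begin{question}
Does a general binary tensor $T$ of order $d$ and rank $r+1$ satisfy $\bHrk_r(T)=2^{(1-o(1))d}$?
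\end{question}

\subsection{Large errors}
Corollary~\ref{cor:tight} requires $\varepsilon$ to be below a small absolute constant. It would be interesting to find an explicit distribution at total variation distance $1-o(1)$ from every RBM of polynomial size. Our results also do not cover the formulation of \cite{MCPZ13}, in which the log-probabilities only have to separate the two values of the inner product by a margin.

\subsection{Equations}
Theorem~\ref{thm:hierarchy} shows that, for exponentially large $m$, there are equations of $\sigma_r(X)^{\star m}$ that do not vanish on $\sigma_{r+1}(X)$. The proof does not produce one. Finding such equations, or bounding their degrees from below, would contribute to the problem raised in \cite[Section 5.3]{AMO25}.

\begin{thebibliography}{MCPZ13}

\bibitem[ABO26]{ABO26} D. Antolini, E. Ballico, and A. Oneto. Finiteness of Hadamard ranks. arXiv:2603.29955, 2026.

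\bibitem[AMO25]{AMO25} D. Antolini, G. Mont\'ufar, and A. Oneto. Hadamard ranks of algebraic varieties. arXiv:2510.05231, 2025.

\bibitem[AW17]{AW17} J. Alman and R. Williams. Probabilistic rank and matrix rigidity. In \emph{Proceedings of the 49th ACM Symposium on Theory of Computing}, 2017.

\bibitem[CMS10]{CMS10} M. A. Cueto, J. Morton, and B. Sturmfels. Geometry of the restricted Boltzmann machine. \emph{Contemporary Mathematics}, 516:135--153, 2010.

\bibitem[CT17]{CT17} G. Carleo and M. Troyer. Solving the quantum many-body problem with artificial neural networks. \emph{Science}, 355:602--606, 2017.

\bibitem[FOW17]{FOW17} N. Friedenberg, A. Oneto, and R. L. Williams. Minkowski sums and Hadamard products of algebraic varieties. In \emph{Combinatorial Algebraic Geometry}, pages 133--157. Springer, 2017.

\bibitem[GD17]{GD17} X. Gao and L.-M. Duan. Efficient representation of quantum many-body states with deep neural networks. \emph{Nature Communications}, 8:662, 2017.

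\bibitem[GW01]{GW01} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete \& Computational Geometry}, 25:569--590, 2001.

\bibitem[Li26]{Li26} B. Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026.

\bibitem[LR26]{LR26} F. Labib and V. Russo. Exponential lower bounds on approximate stabilizer rank from planar tensor stability. arXiv:2612.22763, 2026.

\bibitem[LZ26]{LZ26} Y. Liu and H. Zhou. Exponential lower bounds on exact stabilizer rank of magic states. arXiv:2612.02236, 2026.

\bibitem[MCPZ13]{MCPZ13} J. Martens, A. Chattopadhyay, T. Pitassi, and R. Zemel. On the representational efficiency of restricted Boltzmann machines. In \emph{Advances in Neural Information Processing Systems 26}, pages 2877--2885, 2013.

\bibitem[MM15a]{MM15a} G. Mont\'ufar and J. Morton. When does a mixture of products contain a product of mixtures? \emph{SIAM Journal on Discrete Mathematics}, 29:321--347, 2015.

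\bibitem[MM15b]{MM15b} G. Mont\'ufar and J. Morton. Discrete restricted Boltzmann machines. \emph{Journal of Machine Learning Research}, 16:653--672, 2015.

\bibitem[MM17]{MM17} G. Mont\'ufar and J. Morton. Dimension of marginals of Kronecker product models. \emph{SIAM Journal on Applied Algebra and Geometry}, 1:126--151, 2017.

\bibitem[Mon18]{Mon18} G. Mont\'ufar. Restricted Boltzmann machines: introduction and review. arXiv:1806.07066, 2018.

\bibitem[MR17]{MR17} G. Mont\'ufar and J. Rauh. Hierarchical models as marginals of hierarchical models. \emph{International Journal of Approximate Reasoning}, 88:531--546, 2017.

\bibitem[MRA11]{MRA11} G. Mont\'ufar, J. Rauh, and N. Ay. Expressive power and approximation errors of restricted Boltzmann machines. In \emph{Advances in Neural Information Processing Systems 24}, 2011.

\bibitem[MS15]{MS15} D. Maclagan and B. Sturmfels. \emph{Introduction to Tropical Geometry}. American Mathematical Society, 2015.

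\bibitem[OAI26a]{OAI26a} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint, November 2026.

\bibitem[OAI26b]{OAI26b} OpenAI. Arithmetic tensor geometry. Preprint, 2026.

\bibitem[OAI26c]{OAI26c} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, October 2026.

\bibitem[OV23]{OV23} A. Oneto and N. Vannieuwenhoven. Hadamard-Hitchcock decompositions: identifiability and computation. arXiv:2308.06597, 2023.

\bibitem[RD26]{RD26} T. Reinhart and G. De les Coves. Going deep, reaching further: what can Boltzmann machines efficiently represent? arXiv:2610.39731, 2026.

\bibitem[Spe08]{Spe08} D. Speyer. Tropical linear spaces. \emph{SIAM Journal on Discrete Mathematics}, 22:1527--1558, 2008.

\bibitem[Str88]{Str88} V. Strassen. The asymptotic spectrum of tensors. \emph{Journal f\"ur die reine und angewandte Mathematik}, 384:102--152, 1988.

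\bibitem[Tom26]{Tom26} T. S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

\bibitem[You96]{You96} L. Younes. Synchronous Boltzmann machines can be universal approximators. \emph{Applied Mathematics Letters}, 9(3):109--113, 1996.

\end{thebibliography}

\end{document}
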